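\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amssymb,booktabs,tikz}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Thm}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Lemma]{Definition}
\newtheorem{Ex}[Lemma]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\coeff}{coeff}

\begin{document}
\title{Rigid Maximally Mutable Laurent Polynomials in Two Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coates, Kasprzyk, Pitton and Tveiten showed that the rigid maximally mutable Laurent polynomials in two variables form ten mutation classes, one mirror to each family of smooth del~Pezzo surfaces. Their argument rests on the classification of $T$-polygons, whose known proofs need either a long case analysis or the Torelli theorem for log Calabi--Yau surfaces. We give an elementary proof of their theorem that includes this classification. The main step is a short descent on an edge of greatest height, which takes any $T$-polygon to a reflexive polygon or to one of two triangles.
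\end{abstract}
\maketitle

\section{Introduction}

Mirror symmetry offers a way to study Fano manifolds through Laurent polynomials~\cite{CCGGK}. The genus-zero Gromov--Witten invariants of a Fano manifold $X$ define its quantum period $G_X(t)=\sum c_kt^k$, with regularisation $\widehat G_X(t)=\sum k!\,c_kt^k$. The constant terms of the powers of a Laurent polynomial $f$ define its classical period
\[
\pi_f(t)=\sum_{k\ge0}\coeff_1(f^k)\,t^k.
\]
One calls $f$ a \emph{mirror partner} for $X$ when $\pi_f=\widehat G_X$. Coates, Kasprzyk, Pitton and Tveiten proposed that mirror partners are \emph{rigid maximally mutable Laurent polynomials} (rigid MMLPs). They proved that in two variables the mutation classes of rigid MMLPs match the ten families of smooth del~Pezzo surfaces~\cite[Theorem~3.12]{CKPT}.

We give a new proof of this result, which is Theorem~\ref{thm:main} below; Remark~\ref{rem:signs} explains how we read the conventions of~\cite{CKPT}. We quote only Pick's formula, the invariance of $\pi_f$ under mutation, and the list of del~Pezzo surfaces with their quantum periods. We do not discuss the computer classification in three variables given in~\cite{CKPT}.

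\subsection{$T$-polygons}
Let $N\cong\ZZ^2$ be a lattice with dual $M$. A convex lattice polygon $P$ is \emph{Fano} if its vertices are primitive and the origin is an interior point. An edge $e$ of $P$ has a primitive inner normal $w_e\in M$ and a lattice length $\ell_e$. Its \emph{height} and \emph{opposite height} are
\[
h_e:=-\min_P w_e,\qquad h'_e:=\max_P w_e.
\]

\begin{Defn}
A Fano polygon is a \emph{$T$-polygon} if $m_e:=\ell_e/h_e$ is an integer for every edge~$e$. Its \emph{height list} is the multiset to which each edge $e$ contributes $m_e$ copies of $h_e$. It is \emph{reflexive} if all heights equal one.
\end{Defn}

\subsection{Earlier approaches}
The proof in~\cite{CKPT} attaches Laurent polynomials to Fano polygons and then quotes the fact that $T$-polygons form ten mutation classes. Most of the difficulty lies in that fact. Kasprzyk--Nill--Prince~\cite{KNP} proved it by determining, case by case, the $T$-polygons that no single mutation makes smaller, and sorting these into classes. Lutz~\cite{Lutz} gave a geometric proof using rational elliptic surfaces, the Torelli theorem of Gross--Hacking--Keel, and a factorisation theorem of Hacking--Keating. Nordskova--Van den Bergh~\cite{NV} recently found another proof, which classifies the minimal polygons and connects them by a computer search. For recent applications see~\cite{Bou,BBG}.

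Like~\cite{KNP,NV} we choose an extremal polygon in each class, but we do not minimise its size. We attack the greatest height, as in the classical descents for the Markov equation (see~\cite{HP}) and for plane Cremona maps. The new observation is that an edge of greatest height confines the polygon to a triangle or a strip. In the strip there is a mutation that may enlarge the polygon, but that brings the opposite side closer to the origin. No list of minimal polygons is needed.

\subsection{Mutation of Laurent polynomials}
All our Laurent polynomials have integer coefficients. One is \emph{normalised} if its coefficient at each vertex of its Newton polytope is~$1$. Let $w\in M$ be primitive, and write $\ZZ[w^\perp\cap N]=\ZZ[z^{\pm1}]$. A non-zero $a\in\ZZ[z^{\pm1}]$ defines the birational substitution
\[
\mu_{w,a}\colon\bx^v\longmapsto\bx^va^{w(v)},
\]
whose inverse is $\mu_{-w,a}$. We say that $f\in\ZZ[N]$ is \emph{$(w,a)$-mutable} if $\mu_{w,a}(f)\in\ZZ[N]$. If $f_k$ denotes the part of $f$ on which $w=k$, this means that $a^k$ divides $f_{-k}$ for all $k>0$.

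A \emph{factor} is a normalised $a$ with non-negative coefficients, and its \emph{degree} is the lattice length of $\Newt a$. If $a$ is a factor and $f$ is $(w,a)$-mutable then $\mu_{w,a}(f)$ is a \emph{mutation} of $f$. Multiplying $a$ by a monomial changes the result by a shear, so we take $a$ up to monomials. \emph{Mutation equivalence} is generated by mutations and $\GL(N)$. It preserves $\pi_f$, and in particular the constant term~\cite{ACGK}.

\subsection{Mutation of polygons}
Let $e$ be an edge of a Fano polygon $P$. In lattice coordinates with $w_e=y$, write
\[
P=\{(x,y)\mid -h_e\le y\le h'_e,\ L(y)\le x\le R(y)\}.
\]
For an integer $1\le d\le\ell_e/h_e$, the \emph{mutation of degree $d$ at $e$} replaces $R(y)$ by $R(y)+dy$. It fixes the left boundary and applies a unimodular shear to the right boundary, so the result is Fano. The edge $e$ loses length $dh_e$, the opposite edge or vertex gains length $dh'_e$, and the other edges keep their lengths and heights. Thus, as in~\cite{AK}, $T$-polygons mutate to $T$-polygons, and
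\begin{equation}\label{eq:list}
\text{$d$ copies of $h_e$ in the height list are replaced by $d$ copies of $h'_e$.}
\end{equation}

Suppose that $f$ is normalised with $\Newt f=P$, and is $(w,a)$-mutable for a factor $a$ of degree $d>0$. Looking at the lowest non-zero $f_k$ shows that $w=w_e$ for an edge $e$ with $dh_e\le\ell_e$. Looking at the two extreme terms of each $f_k$ shows that $\mu_{w,a}(f)$ is normalised, and that its Newton polygon is the mutation of degree $d$ at~$e$.

\section{Mutation Graphs and Rigidity}

We recall the definitions from~\cite[\S2]{CKPT}, and then describe the edges of the mutation graph. From now on $f$ and $g$ are normalised and have Fano Newton polygons.

\begin{Defn}
The \emph{mutation graph} $\calG_f$ is the tree grown as follows from a vertex carrying $f$. A vertex carrying $g$ has one edge for each pair $(w,a)$ such that $a$ is a factor of positive degree and $g$ is $(w,a)$-mutable. The other end of this edge carries $\mu_{w,a}(g)$, and at that end the same edge represents $(-w,a)$. We then forget the polynomials, and label each vertex by the $\GL(N)$-class of its Newton polygon. Write $\calG_f\prec\calG_g$ if there is a label-preserving injection of graphs $\calG_f\hookrightarrow\calG_g$.
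\end{Defn}

Mutation-equivalent polynomials have the same graph, grown from different vertices.

\begin{Defn}\label{def:rigid}
Call $f$ \emph{admissible} if its constant term is zero and its coefficients on the boundary of $\Newt f$ are non-negative. An admissible $f$ is an \emph{MMLP} if $\calG_f\prec\calG_g$ implies $\calG_f=\calG_g$ for every admissible $g$. An MMLP is \emph{rigid} if no other admissible polynomial has the same Newton polygon and the same mutation graph.
\end{Defn}

\begin{Rem}\label{rem:signs}
Convention~2.3 of~\cite{CKPT} also asks that interior coefficients be non-negative and that the exponents generate $N$. The ten representatives in \S\ref{sec:ten} meet both conditions, so Theorem~\ref{thm:main} is unchanged if they are imposed on the polynomials being classified. We do not impose them on auxiliary polynomials, that is, on intermediate mutations and on the competitors $g$ above. This is how the definitions are used in~\cite[Propositions~3.7 and~3.9]{CKPT}, where the competitor is the general solution of a linear system and signs are not examined; compare~\cite[\S2.2]{Lutz}. Imposing the sign condition on auxiliary polynomials too would require a positivity theorem for interior coefficients, which is proved neither there nor here.
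\end{Rem}

The next lemma is a form of the invariance of upper bounds in cluster theory~\cite{BFZ,CG,GHK}.

\begin{Lemma}\label{lem:transport}
Let $f'=\mu_{w,a}(f)$ be a mutation of $f$.
\begin{enumerate}
\item $f$ is $(w,ab)$-mutable if and only if $f'$ is $(w,b)$-mutable, and $f$ is $(-w,b)$-mutable if and only if $f'$ is $(-w,ab)$-mutable.
\item Let $u\ne\pm w$ be primitive. Scale $a$ by a monomial so that $u$ is positive on the exponents of $a-1$. Then $f$ is $(u,b)$-mutable if and only if $f'$ is.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (1) holds because $\mu_{w,ab}=\mu_{w,b}\circ\mu_{w,a}$. For (2), choose monomial coordinates $s,t$ on whose exponents $u$ takes the values $0,1$, so that $b\in\ZZ[s^{\pm1}]$. Put
\[
A=\ZZ[s^{\pm1}][[t]],\qquad B=A[b/t]\subset A[1/t].
\]
The ring $B$ consists of the series in which the coefficient of $t^{-k}$ is divisible by $b^k$ for all $k>0$. So a Laurent polynomial is $(u,b)$-mutable exactly when it lies in $B$. Since $a\in1+tA$, the maps $\mu_{\pm w,a}$ multiply $s$ and $t$ by elements of $1+tA$. They therefore extend to mutually inverse automorphisms of $A[1/t]$ that preserve $A$ and send $b$ into $b+tA$. Hence both send $b/t$ into $B$, and so preserve~$B$.
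\end{proof}

Let $e$ be an edge of $\Newt f$. The polynomials $b$ for which $f$ is $(w_e,b)$-mutable divide the restriction $f|_e$, and they are closed under taking divisors and least common multiples. They are therefore the divisors of a single polynomial $a_e(f)$. We call its monic irreducible divisors, listed with multiplicity, the \emph{pieces} of $f$ on $e$. Lemma~\ref{lem:transport} says that \emph{a mutation transfers the pieces of its factor to the opposite side of the polygon, and every other piece stays on its edge}.

\section{$T$-Polygons up to Mutation}

We show that $T$-polygons fall into at most ten mutation classes. The argument is driven by one inequality.

\begin{Lemma}\label{lem:corner}
Let $P$ be a Fano polygon whose edges have height at most $H$. Suppose that $P$ has an edge on the line $y=-H$ with right-hand endpoint $(p,-H)$, where $p>0$. Then $x\le p$ on $P$.
\end{Lemma}

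\begin{proof}
The other edge through $(p,-H)$ gives an inequality $\alpha x+\beta y\le h$ on $P$, with integer coefficients, $\alpha\ge1$ and $h\le H$. Now $\beta H=\alpha p-h>-H$, so $\beta\ge0$. Thus $\alpha x\le h+\beta H=\alpha p$ on $P$.
\end{proof}

\subsection{Descent on the greatest height}

\begin{Prop}\label{prop:descent}
Every $T$-polygon is mutation equivalent to a reflexive polygon or to one of the two triangles
\[
\{x\le p,\ \ y-x\le q,\ \ y\ge-p-q\},\qquad (p,q)=(1,1)\text{ or }(1,2).
\]
\end{Prop}

The mechanism can be seen in an example.

\begin{Ex}\label{ex:descent}
The triangle with vertices $(-3,-5)$, $(2,-5)$, $(2,5)$ has heights $5,2,1$ and opposite heights $5,3,9$, so no mutation lowers an entry of its height list. The mutation of degree one at the vertical edge raises a $2$ to a $3$, but it moves the top vertex down to $(2,3)$. Mutation at the bottom edge then lowers the $5$ to a $3$. See Figure~\ref{fig:descent}.
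\end{Ex}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.3]
\draw (-3,-5)--(2,-5)--(2,5)--cycle;
\node at (0,0) {$\circ$};
\node at (5.5,0) {$\mapsto$};
\begin{scope}[shift={(12,0)}]
\draw (-3,-5)--(2,-5)--(2,3)--(-3,-2)--cycle;
\node at (0,0) {$\circ$};
\node at (5.5,0) {$\mapsto$};
\end{scope}
\begin{scope}[shift={(22,0)}]
\draw (2,-5)--(2,3)--(-1,3)--(-1,-2)--cycle;
\node at (0,0) {$\circ$};
\end{scope}
\end{tikzpicture}
\caption{The two mutations in Example~\ref{ex:descent}.}\label{fig:descent}
\end{figure}

\begin{proof}[Proof of Proposition~\ref{prop:descent}]
Consider pairs $(P,e)$, where $P$ lies in the given class and $e$ is an edge of $P$ of greatest height. Put $H=h_e$ and $H'=h'_e$, and let $n$ be the number of copies of $H$ in the height list. Choose a pair for which $(H,n,H')$ is lexicographically least. If $H=1$ then $P$ is reflexive, so assume that $H\ge2$. We have
\[
H'\ge H,
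\]
since otherwise a mutation at $e$ would lower $(H,n)$, by~\eqref{eq:list}.

Place $e$ on the line $y=-H$, with endpoints $(p-mH,-H)$ and $(p,-H)$, where $m=m_e$. As $p$ is coprime to $H$, after a shear we have $0<p<H$. Put $q=H-p$. Apply Lemma~\ref{lem:corner} in the coordinates $(x,y)$, and again in the coordinates $(x',y)$, where $x'=(m-1)y-x$ takes the value $q$ at the left endpoint of $e$. This gives
\begin{equation}\label{eq:trap}
x\le p\quad\text{and}\quad(m-1)y-x\le q\qquad\text{on $P$.}
\end{equation}
Adding, we find $(m-1)H'\le H$. Hence $m\le2$.

\subsubsection*{The case $m=2$}
The inequalities~\eqref{eq:trap} and $y\ge-H$ define a triangle with base $e$ and apex $(p,H)$. Since $H'\ge H$, this triangle is $P$. Its edges have length $2H$ and heights $H,p,q$, so $p$ and $q$ divide $2H$. They are coprime to $H$ and to each other, so $(p,q)$ is $(1,1)$, $(1,2)$ or $(2,1)$. Exchanging $x$ and $x'$ identifies the last two.

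\subsubsection*{The case $m=1$}
Now $P$ lies in the strip $-q\le x\le p$, and $e$ spans this strip. Suppose that $P$ has a second horizontal edge. Then its height $H'$ equals $H$. A mutation of degree one there doubles $e$ and preserves $(H,n,H')$, which returns us to the case $m=2$.

Suppose instead that $P$ has a single top vertex $(x_0,H')$. This is primitive and $H'\ge2$, so $x_0\ne0$. Reflecting if necessary, which exchanges $p$ and $q$, we may assume that $0<x_0\le p$. Each non-vertical edge other than $e$ gives an inequality $\beta y\le\alpha x+h$ on $P$, with integer coefficients, $\beta\ge1$, $\alpha\ne0$ and $h\le H$. Evaluating at the top vertex gives
\[
\alpha x_0\ge\beta H'-h\ge(\beta-1)H.
\]
As $0<x_0<H$ and $\alpha\ne0$, it follows that $\alpha>\beta-1$. So the upper boundary of $P$ has slope at least $1$ everywhere. In particular $x_0=p$, and $P$ has a vertical edge from $(p,-H)$ to $(p,H')$.

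Perform the mutation of degree one at this vertical edge. It fixes $e$ and moves the upper boundary by $(x,y)\mapsto(x,y-x)$. The slopes remain non-negative, so the new opposite height of $e$ is $H'-p$. In the height list one $p$ is replaced by $q<H$, so $H$ and $n$ are unchanged. This contradicts the choice of $(P,e)$.
\end{proof}

\subsection{Reflexive polygons}
One could finish by inspecting the sixteen reflexive polygons, but Lemma~\ref{lem:corner} gives a direct argument. Its first step, removing parallel edges, is also used in~\cite{NV}.

\begin{Prop}\label{prop:reflexive}
At most eight mutation classes contain a reflexive polygon.
\end{Prop}

\begin{proof}
In such a class choose a reflexive $P$ with the fewest edges. No edge $e$ is parallel to another, for then the mutation of degree $\ell_e$ at $e$ would remove $e$ and keep $P$ reflexive. Let $e$ be a longest edge, of length $m$. We first show that, with one exception, $P$ lies in a strip $|y|\le1$.

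Suppose that $m=1$. Then adjacent vertices $v,v'$ form a basis of $N$. Placing them at $(0,-1)$ and $(1,-1)$, Lemma~\ref{lem:corner} shows that the linear form with values $0$ at $v$ and $1$ at $v'$ is at most $1$ on $P$. The two neighbours of $v$ give opposite forms, and hence the strip.

Suppose that $m\ge2$, and let $e$ run from $(1-m,-1)$ to $(1,-1)$. Lemma~\ref{lem:corner}, applied at both ends, gives $x\le1$ and $(m-2)y-x\le1$ on $P$. A vertex with $y\ge2$ therefore forces $m\le3$. If $m=2$ then this vertex, being primitive, has $x=\pm1$. It then lies on a vertical edge longer than $e$, which is impossible. If $m=3$ then it is $(1,2)$, and $P$ is the triangle with base $e$ and this apex. That is the exception.

In all other cases $|y|\le1$ on $P$, and either $m=1$ or the bottom face is a longest edge. As there are no parallel edges, we may take the top face to be the vertex $(0,1)$. Let the bottom face run from $(\alpha,-1)$ to $(\beta,-1)$. The origin is the only interior lattice point of a reflexive polygon, so $-2\le\alpha\le\beta\le2$. The polygon is determined by $\alpha$, $\beta$, and which of $(\pm1,0)$ it contains. If $(1,0)\notin P$ then the right boundary is a single edge through $(\beta/2,0)$, so $\beta=1$. Likewise $(-1,0)\notin P$ implies $\alpha=-1$. Up to the reflection $x\mapsto-x$ there are three cases.
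\begin{enumerate}
\item $P$ contains neither point. This gives one polygon.
\item $P$ contains only $(1,0)$. Then $\alpha=-1$ and $\beta\in\{-1,0,1,2\}$, giving four polygons.
\item $P$ contains both, and $\alpha+\beta\ge0$. The absence of parallel edges gives $\alpha\ne0$, $\beta\ne0$ and $\beta-\alpha\ne2$. So $(\alpha,\beta)$ is $(-2,2)$, $(-1,2)$, $(1,1)$, $(1,2)$ or $(2,2)$. The last two have an edge of length two and a shorter bottom face, so they do not occur. A quarter turn takes the polygon for $(1,1)$ to the polygon with $\beta=0$ in case~(2). This leaves two polygons.
\end{enumerate}
With the exceptional triangle, the total is eight.
\end{proof}

\section{Rigid Laurent Polynomials in Dimension 2}

\subsection{Prescribing the factors}
We construct Laurent polynomials from the boundary inwards, as in~\cite[Proposition~3.7]{CKPT}. Division with remainder replaces the determinant computation used there.

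\begin{Prop}\label{prop:fill}
Let $P$ be a Fano polygon. For each edge $e$ let $a_e\in\ZZ[w_e^\perp\cap N]$ be a factor of degree $d_e$, where $0\le d_eh_e\le\ell_e$. There is an admissible $f$ with $\Newt f=P$ that is $(w_e,a_e)$-mutable for every $e$. It is unique if $d_eh_e=\ell_e$ for all $e$. It is not unique if $d_eh_e<\ell_e$ for some $e$ with $h_e\ge2$.
\end{Prop}

\begin{proof}
Put $0$ at the origin, and put the coefficients of $a_e^{h_e}(1+z)^{\ell_e-d_eh_e}$ along $e$. This is forced if $d_eh_e=\ell_e$. Because the vertices are primitive, each remaining lattice point of $P$ lies in the relative interior of exactly one segment $(k/h_e)\,e$, where $k$ is an integer and $0<k<h_e$. Call the lattice points of this segment a \emph{row}. The segment has length $k\ell_e/h_e$ and its endpoints are not lattice points. So the row has at least $kd_e$ points, and exactly $kd_e$ if $d_eh_e=\ell_e$.

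Fill in the rows in order of decreasing $k/h_e$. When we reach a row, the other lattice points of $P$ on the line $w_e=-k$ already have coefficients, since they lie outside $(k/h_e)P$. As $a_e$ is normalised, any $kd_e$ consecutive powers of $z$ form a $\ZZ$-basis of $\ZZ[z^{\pm1}]/(a_e^k)$. We may therefore reserve $kd_e$ consecutive points of the row and choose the other coefficients freely; exactly one choice of the reserved coefficients then makes $a_e^k$ divide $f_{-k}$. This proves existence and the uniqueness statement.

By Pick's formula the rows belonging to $e$ contain $\ell_e(h_e-1)/2$ points in all, and we reserved $d_eh_e(h_e-1)/2$ of them. So there is a free coefficient if $h_e\ge2$ and $d_eh_e<\ell_e$.
\end{proof}

For a $T$-polygon $P$, let $f_P$ be the unique polynomial obtained from $a_e=(1+z)^{m_e}$. Among normalised polynomials with Newton polygon $P$ and zero constant term, it is characterised by having $m_e$ pieces $1+z$ on every edge $e$. This property survives mutation, by Lemma~\ref{lem:transport} and~\eqref{eq:list}. Hence:

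\begin{Cor}\label{cor:fP}
The mutations of $f_P$ are the polynomials $f_Q$, where $Q$ is a mutation of $P$.
\end{Cor}

\subsection{Characterising the rigid MMLPs}

\begin{Prop}\label{prop:only}
Every rigid MMLP is $f_P$ for some $T$-polygon $P$.
\end{Prop}

\begin{proof}
Let $f$ be a rigid MMLP and put $P=\Newt f$. Each $f|_e$ is normalised and has no positive root, so the same holds for every piece. In particular the pieces of degree one equal $1+z$. Keep these, and replace each piece of degree $d\ge2$ by $1+(p-2)z+z^d$, using a different odd prime $p$ each time. Let $a_e$ be the resulting product on $e$, and let $g$ be any polynomial given by Proposition~\ref{prop:fill}.

We embed $\calG_f$ in $\calG_g$, working outwards from $f$. An edge of $\calG_f$ transfers a collection of pieces. By Lemma~\ref{lem:transport} we can transfer their replacements at the corresponding vertex of $\calG_g$. The degrees agree, so the new Newton polygons agree. The value at $z=1$ of the new factor determines which replacements and how many copies of $1+z$ it contains, and so determines the old factor. Thus distinct edges at a vertex have distinct images. As the graphs are trees, $\calG_f\prec\calG_g$.

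Maximality and rigidity now give $g=f$, whatever choices were made. So no piece was replaced, since otherwise some $f|_e$ would be divisible by $1+(p-2)z+z^d$ for infinitely many $p$. Hence $a_e(f)=a_e=(1+z)^{d_e}$ for all $e$. If $h_e\ge2$ then $d_eh_e=\ell_e$, by the last statement of Proposition~\ref{prop:fill}. If $h_e=1$ then the same holds, because $a_e(f)$ is $f|_e$ up to a monomial. So $P$ is a $T$-polygon and $f=f_P$.
\end{proof}

For the converse we compare paths rather than valencies, since non-binomial factors can increase the valency. For instance, an edge of height one with $f|_e=(1+z)^2(1+3z+z^2)$ supports five mutations, whereas $(1+z)^4$ gives four.

\begin{Prop}\label{prop:rigid}
For every $T$-polygon $P$, the polynomial $f_P$ is a rigid MMLP.
\end{Prop}

\begin{proof}
Let $g$ be admissible with $\calG_{f_P}\prec\calG_g$. It suffices to show that $g=f_Q$ for some $Q$ mutation equivalent to $P$. For then $\calG_g=\calG_{f_P}$, and $g=f_P$ if $\Newt g=P$.

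Mutating a centrally symmetric polygon makes two opposite faces unequal in length, so some vertex of $\calG_{f_P}$ has a label $P_0\ne-P_0$. Let $g_0$ be the polynomial at its image in $\calG_g$. By Corollary~\ref{cor:fP}, we need only show that $g_0$ has $m_e$ pieces $1+z$ on every edge $e$. Suppose that it has fewer on some edge, of height $h$. On each edge, a mutation with factor $1+z$ changes $m_e$ and the number of pieces $1+z$ by the same amount. So an edge of height $h$ survives every sequence of mutations of degree one starting from $g_0$.

Call a mutation of $T$-polygons \emph{raising} if it increases one entry of the height list and keeps the others. By~\eqref{eq:list}, these are the mutations of degree one at edges with $h'_e>h_e$. A sequence of raising mutations from $P_0$ gives a path in $\calG_{f_P}$. Its image in $\calG_g$ has the same labels, so it too consists of raising mutations, which have degree one. We therefore have a contradiction if raising mutations can remove every $h$ from the height list of $P_0$.

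Some edge of $P_0$ has $h'_e>h_e$, since otherwise $-P_0\subset P_0$. Mutation there preserves the range of $w_e$, so the result is again not centrally symmetric. Thus we can perform raising mutations indefinitely, and we reach a polygon with an edge $E$ of height $H>2h$. Now let $e$ be any edge of height $h$. If $e$ is parallel to $E$ then $h'_e=H$; otherwise $h+h'_e\ge\ell_E\ge H$. In both cases $h'_e>h$. So a raising mutation at $e$ removes one copy of $h$ and retains an edge of height $H$. Repeating this removes every copy.
\end{proof}

\subsection{The ten classes}\label{sec:ten}
There are ten deformation families of smooth del~Pezzo surfaces: $\PP^2$, $\PP^1\times\PP^1$, $\FF_1$, and the surfaces $S_d$ of degree $1\le d\le7$. Their quantum periods follow from Givental's mirror theorem~\cite{Giv} and are recorded in~\cite[\S G]{CCGK}. In the notation of Table~\ref{tab:ten}, the five toric surfaces have $\widehat G_X=\pi_F$, where $F$ is the sum of the monomials given by the rays of the fan. The other five have $G_X(t)=e^{-ct}\sum_kA_kt^k$. For these the multinomial theorem gives $\coeff_1(F^k)=k!\,A_k$, so that $G_X(t)=\coeff_1(e^{t(F-c)})$. Thus in every row $f=F-c$ is a mirror partner for $X$.

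\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llrlr}
\toprule
$X$&$F$&$c$&$A_k$&$\coeff_1(f^2)$\\
\midrule
$\PP^2$&$x+y+1/(xy)$&$0$&&$0$\\
$\PP^1\times\PP^1$&$x+y+1/x+1/y$&$0$&&$4$\\
$\FF_1$&$x+y+1/y+1/(xy)$&$0$&&$2$\\
$S_7$&$x+y+1/x+1/y+1/(xy)$&$0$&&$4$\\
$S_6$&$x+y+xy+1/x+1/y+1/(xy)$&$0$&&$6$\\
$S_5$&$(1+x+y)+(1+x+y)^2/(xy)$&$3$&$\sum_{i+j=k}\frac{(i+2j)!}{i!^2\,j!^3}$&$10$\\
$S_4$&$(1+x)^2(1+y)^2/(xy)$&$4$&$(2k)!^2/k!^5$&$20$\\
$S_3$&$(1+x+y)^3/(xy)$&$6$&$(3k)!/k!^4$&$54$\\
$S_2$&$(1+x+y)^4/(xy)$&$12$&$(4k)!/\big(k!^3(2k)!\big)$&$276$\\
$S_1$&$(1+x+y)^6/(xy^2)$&$60$&$(6k)!/\big(k!^2(2k)!(3k)!\big)$&$10260$\\
\bottomrule
\end{tabular}
\medskip
\caption{Mirror partners $f=F-c$ for the smooth del~Pezzo surfaces.}\label{tab:ten}
\end{table}

Each of these polynomials has the form $f_P$. The first eight have reflexive Newton polygons, binomial coefficients along the edges, and zero constant term, which is all that is required. In homogeneous coordinates the last two have
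\[
F=\frac{(U+V+W)^n}{U^pV^qW^r},\qquad n=p+q+r,\qquad(p,q,r)=(1,1,2)\text{ or }(1,2,3).
\]
The Newton polygon is a Fano triangle whose edges have length $n$ and heights $p,q,r$, all dividing $n$. For $1\le k\le r$, the coefficient of $W^{-k}$ is divisible by $(U+V)^{n-r+k}$, and $n-r+k\ge kn/r$. This is the required mutability at the edge of height $r$. The same computation applies to the other two edges.

We can now conclude.

\begin{Thm}[{\cite[Theorem~3.12]{CKPT}}]\label{thm:main}
There are exactly ten mutation classes of rigid MMLPs in two variables. The relation $\pi_f=\widehat G_X$ is a bijection between these classes and the ($\mathbb{Q}$-Gorenstein) deformation families of smooth del~Pezzo surfaces.
\end{Thm}

\begin{proof}
By Propositions~\ref{prop:only} and~\ref{prop:rigid}, the rigid MMLPs are the polynomials $f_P$. By Corollary~\ref{cor:fP} their mutation classes correspond to those of $T$-polygons, and by Propositions~\ref{prop:descent} and~\ref{prop:reflexive} there are at most $2+8$ of these. Table~\ref{tab:ten} gives a rigid MMLP mirror to each of the ten families. Its last column separates all their periods except those for $\PP^1\times\PP^1$ and $S_7$, where $\coeff_1(f^3)$ is $0$ and $6$ respectively. Since $\pi_f$ is a mutation invariant, the ten polynomials lie in distinct classes, and so they represent every class exactly once.
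\end{proof}

\begin{thebibliography}{CCGGK13}

\bibitem[ACGK12]{ACGK}
M.~Akhtar, T.~Coates, S.~Galkin, and A.~M.~Kasprzyk, \emph{Minkowski polynomials and mutations}, SIGMA \textbf{8} (2012), 094.

\bibitem[AK14]{AK}
M.~Akhtar and A.~M.~Kasprzyk, \emph{Singularity content}, arXiv:1401.5458.

\bibitem[BFZ05]{BFZ}
A.~Berenstein, S.~Fomin, and A.~Zelevinsky, \emph{Cluster algebras III: Upper bounds and double Bruhat cells}, Duke Math.~J. \textbf{126} (2005), 1--52.

\bibitem[Bou26]{Bou}
P.~Bousseau, \emph{Geometric helices on del Pezzo surfaces from tilting}, arXiv:2603.22065.

\bibitem[BBG26]{BBG}
P.~Bousseau, T.~Bridgeland, and L.~Giovenzana, \emph{Boomerangs, elliptic curves and del Pezzo surfaces}, arXiv:2612.33046.

\bibitem[CCGGK13]{CCGGK}
T.~Coates, A.~Corti, S.~Galkin, V.~Golyshev, and A.~M.~Kasprzyk, \emph{Mirror symmetry and Fano manifolds}, European Congress of Mathematics (Krak\'ow, 2012), Eur. Math. Soc., 2013, 285--300.

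\bibitem[CCGK16]{CCGK}
T.~Coates, A.~Corti, S.~Galkin, and A.~M.~Kasprzyk, \emph{Quantum periods for 3-dimensional Fano manifolds}, Geom. Topol. \textbf{20} (2016), 103--256.

\bibitem[CKPT21]{CKPT}
T.~Coates, A.~M.~Kasprzyk, G.~Pitton, and K.~Tveiten, \emph{Maximally mutable Laurent polynomials}, arXiv:2107.14253.

\bibitem[CG13]{CG}
J.~A.~Cruz Morales and S.~Galkin, \emph{Upper bounds for mutations of potentials}, SIGMA \textbf{9} (2013), 005.

\bibitem[Giv98]{Giv}
A.~Givental, \emph{A mirror theorem for toric complete intersections}, Topological field theory, primitive forms and related topics, Progr. Math. \textbf{160}, Birkh\"auser, 1998, 141--175.

\bibitem[GHK15]{GHK}
M.~Gross, P.~Hacking, and S.~Keel, \emph{Birational geometry of cluster algebras}, Algebr. Geom. \textbf{2} (2015), 137--175.

\bibitem[HP10]{HP}
P.~Hacking and Y.~Prokhorov, \emph{Smoothable del Pezzo surfaces with quotient singularities}, Compos. Math. \textbf{146} (2010), 169--192.

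\bibitem[KNP17]{KNP}
A.~M.~Kasprzyk, B.~Nill, and T.~Prince, \emph{Minimality and mutation-equivalence of polygons}, Forum Math. Sigma \textbf{5} (2017), e18.

\bibitem[Lut24]{Lutz}
W.~Lutz, \emph{Mirrors to del Pezzo surfaces and the classification of $T$-polygons}, SIGMA \textbf{20} (2024), 095.

\bibitem[NV26]{NV}
A.~Nordskova and M.~Van den Bergh, \emph{NCCRs of cones over del Pezzo surfaces}, arXiv:2604.11319.

\end{thebibliography}
\end{document}
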